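\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\num}{\mathfrak{num}}

\title{\textbf{A Short Proof of the Tight Bound for Testing DFS Numbering}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Czumaj, Sohler and Walzer showed that $O(n^{1/3}/\eps)$ queries suffice to test whether the labels of a bounded degree graph are the discovery times of a depth-first search, and that $\Omega(n^{1/3})$ queries are necessary for small constant $\eps$. We give short, self-contained proofs of both bounds. Our tester has one-sided error, and its running time matches its query complexity. Its analysis rests on two observations: the labels between a vertex and its largest neighbor can be found by a plain breadth-first search, and the violations that such searches miss are covered by a greedy family of disjoint bicliques. The lower bound uses a path with two modifications, each harmless alone and harmful together.
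\end{abstract}

\section{Introduction}

\emph{Depth-first search (DFS)} numbers the vertices of a graph in the order in which it discovers them. It loops over all vertices and \emph{visits} each one that is still undiscovered. A visit to $v$ discovers $v$, gives it the next number, and then loops over the neighbors of $v$, recursively visiting each one that is still undiscovered.

\begin{definition}[\textbf{DFS numberings}]
A bijection $\num\colon V\to[n]=\{1,\dots,n\}$ is a \emph{DFS numbering} of an undirected graph $G=(V,E)$ if DFS produces it for some choice of the orders of the loops.
\end{definition}

Czumaj, Sohler and Walzer~\cite{CSW25} asked how much of a labeled graph one must read to check this property approximately. In their model an algorithm can look up the label of a vertex, but not the vertex carrying a label. Their main result is that, for bounded degree graphs, $\Omega(n^{1/3})$ queries are necessary and $O(n^{1/3}/\eps)$ are sufficient. We reprove both halves, as Theorems~\ref{thm:lb} and~\ref{thm:ub}, with simpler arguments.

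The lower bound of~\cite{CSW25} assembles four kinds of trees from paths and combs, and checks case by case that their junctions look alike. In Section~\ref{sec:lb} we use a single path with two switches. One adds chords over the middle of the path, and the other breaks up the middle. The numbering is wrong exactly when both switches are on, and a short walk sees at most one of them.

The upper bound of~\cite{CSW25} finds three types of local violations by stepping forwards and backwards through the presumed DFS tree, with an amortized bound on the cost of a step. The remaining violations are handled with K\H{o}nig's theorem, a separate degree reduction and a second moment calculation. In Section~\ref{sec:ub} one breadth-first search in an interval of labels replaces all the tree navigation, and its cost is bounded in the worst case. One greedy pass gives both the set of vertices to repair and the bicliques that a random sample has to hit. Since these bicliques are disjoint, the probability of missing them is bounded by a product.

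\subsection{Related work}

To our knowledge, \cite{CSW25} contains the only earlier proof of these bounds. We use none of its lemmas as a black box, but we keep several of its ideas:
\begin{itemize}
\item describing violations as conflicts, and repairing a vertex $v$ by joining it to $v-1$;
\item separating local from global conflicts at scale $n^{1/3}$, catching the global ones by a birthday argument on bicliques, and finding conflicts in a sample by sorting and sweeping;
\item building hard inputs from independent pieces of size $\Theta(n^{1/3})$, with two good and two bad types that look alike locally.
\end{itemize}
The query model extends that of Goldreich and Ron~\cite{GR02}. Lemma~\ref{lem:char} appears in~\cite{CSW25} and is a form of the earlier characterization of DFS orderings by Corneil and Krueger~\cite{CK08}. Birthday arguments on many disjoint violating pairs are familiar from monotonicity testing~\cite{FLNRRS02}.

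\section{Preliminaries: The model}

The input is an undirected graph $G=(V,E)$ on $n$ vertices, of maximum degree at most a constant $d\ge1$, with a bijection $\num\colon V\to[n]$. An algorithm knows $d$ and the set $V$ of vertex names. A query asks for the label of a given vertex or for its $i$th neighbor, if there is one. To \emph{inspect} a vertex is to obtain its label, its neighbors and their labels. This takes at most $2d+1$ queries.

\begin{definition}[\textbf{$\eps$-far}]
The input is \emph{valid} if $\num$ is a DFS numbering of $G$. It is \emph{$\eps$-far} if more than $\eps n$ edge insertions and deletions are needed to turn it into a valid input of maximum degree at most $d$.
\end{definition}

A \emph{tester} accepts valid inputs and rejects $\eps$-far inputs, each with probability at least $2/3$. In the analysis we identify each vertex with its label. Our tester only accesses random vertices and neighbors of vertices it already holds.

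\section{A basic property of DFS numberings}

Let $N(v)$ be the set of neighbors of $v$. Let $p(v)$ be the largest neighbor of $v$ that is smaller than $v$, or $0$ if there is none, and let $h(v)=\max(N(v)\cup\{v\})$. Inspecting $v$ reveals both numbers. A pair of vertices $(u,v)$ is a \emph{conflict} if
\[
p(v)<u<v<h(u).
\]
A set of vertices \emph{contains} this conflict if it contains $u$ and $v$.

\begin{lemma}\label{lem:char}
The input is valid if and only if it has no conflict.
\end{lemma}

\begin{proof}
Suppose that a DFS has so far discovered $1,\dots,v-1$, in this order. Vertices whose visits have ended have no undiscovered neighbors, and the others lie on the recursion stack in increasing order. So the search backtracks to the largest $u<v$ with $h(u)\ge v$ and discovers a neighbor of $u$. If there is no such $u$, it returns to the outer loop. Thus $v$ can come next only if
\begin{center}
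$(*)$\quad this $u$ does not exist or is adjacent to $v$.
\end{center}
Conversely, if $(*)$ holds and all loops run in increasing order, then $v$ does come next. Hence the input is valid if and only if $(*)$ holds for every $v$.

Since $p(v)$, unless it is $0$, is a candidate for $u$, condition $(*)$ says that no $u$ with $p(v)<u<v$ has $h(u)\ge v$. Such a $u$ is not adjacent to $v$, so $h(u)\neq v$. Therefore $(*)$ says that there is no conflict $(u,v)$.
\end{proof}

\section{A lower bound of $\Omega(n^{1/3})$ queries}\label{sec:lb}

\begin{theorem}\label{thm:lb}
Let $d\ge3$ and $0<\eps\le\frac1{11}$. Every tester for DFS numbering, even an adaptive one with two-sided error, makes $\Omega(n^{1/3})$ queries.
\end{theorem}

\subsection{Construction of good and bad inputs}

Let $L=\lfloor n^{1/3}\rfloor$. Cut $[n]$ into $\lfloor n/(5L)\rfloor$ intervals of $5L$ vertices, called \emph{gadgets}, and leave the remaining vertices isolated. Split each gadget into consecutive parts $P_1,\dots,P_5$ of $L$ vertices. Join the vertices of the gadget by a path in increasing order, and modify this path according to two bits $a,b$ (Figure~\ref{fig:gadget}):
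\begin{itemize}
\item if $a=1$, join the $i$th vertex of $P_1$ to the $i$th vertex of $P_5$, for every $i\in[L]$;
\item if $b=1$, delete all edges with both ends in $P_3$.
\end{itemize}
In the \emph{good} random input $G_n$, each gadget independently chooses $(a,b)$ uniformly from $\{(1,0),(0,1)\}$. In the \emph{bad} random input $B_n$, it chooses from $\{(0,0),(1,1)\}$. In both, the vertex names are assigned by an independent uniformly random bijection, and neighbors are listed in order of their labels. All degrees are at most $3$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.7]
\foreach \i in {1,...,15} \fill (\i,0) circle (2.4pt);
\draw (1,0)--(7,0) (9,0)--(15,0);
\draw[dotted,thick] (7,0)--(9,0);
\foreach \i in {1,2,3} \draw[dashed] (\i,0) to[bend left=25] (\i+12,0);
\foreach \j in {1,...,5} \node at (3*\j-1,-.6) {$P_\j$};
\end{tikzpicture}
\caption{A gadget with $L=3$. Dashed edges are present if $a=1$, and dotted edges if $b=0$.}
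\label{fig:gadget}
\end{figure}

\subsection{Properties of the two inputs}

\begin{lemma}\label{lem:goodbad}
$G_n$ is always valid, and $B_n$ is $\frac1{11}$-far with probability $1-o(1)$.
\end{lemma}

\begin{proof}
A conflict $(u,v)$ requires $p(v)<v-1$ and an edge passing over $v$, that is, with one end on each side of $v$. In $G_n$ an edge passes over $v$ only if $v$ lies in a gadget of type $(1,0)$ and is not its first vertex. Then $p(v)=v-1$, so there is no conflict.

In a gadget of type $(1,1)$, let $u,v,w$ be the $i$th vertices of $P_1,P_3,P_5$, where $2\le i\le L$. Then $p(v)=0$ and $\{u,w\}$ is an edge. So $(u,v)$ remains a conflict unless we delete $\{u,w\}$ or insert an edge whose larger end is $v$. Different triples need different edits. By Chebyshev's inequality, with probability $1-o(1)$ there are $(1-o(1))\,n/(10L)$ such gadgets in $B_n$, and they force $(\frac1{10}-o(1))\,n$ edits.
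\end{proof}

\subsection{Hardness of distinguishing (proof of Theorem~\ref{thm:lb})}

\begin{lemma}\label{lem:dist}
If a deterministic algorithm makes at most $q\le L/3$ inspections, then its probabilities of accepting $G_n$ and $B_n$ differ by at most $\frac5{18}+o(1)$.
\end{lemma}

\begin{proof}
The \emph{transcript} of a run lists the inspected vertices and the answers. Call it \emph{revealing} if, in some gadget, both a vertex of $P_1\cup P_5$ and a vertex of $P_3$ are inspected.

\emph{A transcript that is not revealing is equally likely under $G_n$ and $B_n$.} Fix the assignment of names. We may assume that it agrees with the labels in the transcript, as otherwise both probabilities are $0$. The transcript then occurs exactly if the input gives the recorded answers. The answer at a vertex of $P_1\cup P_5$ depends only on the bit $a$ of its gadget, the answer at a vertex of $P_3$ depends only on $b$, and all other answers are fixed. So the transcript constrains at most one bit per gadget. Under either distribution, these bits are independent and uniform.

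\emph{Revealing transcripts are unlikely.} Call an inspection \emph{fresh} if its vertex has not appeared earlier in the transcript. At most $4q$ vertices ever appear. Given the bits and the past, the label of a fresh vertex is uniform among the labels not yet seen. So, under either distribution, some gadget receives two fresh inspections with probability at most
\[
\binom q2\frac{5L}{n-4q}\le\frac{5L^3}{18(n-4q)}\le\frac5{18}+o(1).
\]
If this does not happen, the inspected vertices of each gadget form a connected set of fewer than $L$ vertices. Every path from $P_1\cup P_5$ to $P_3$ contains all of $P_2$ or all of $P_4$, so the transcript is not revealing.

The output is determined by the transcript, and the lemma follows.
\end{proof}

By Lemma~\ref{lem:goodbad}, a tester accepts $G_n$ with probability at least $\frac23$ and $B_n$ with probability at most $\frac13+o(1)$. For some outcome of its coins the difference is therefore at least $\frac13-o(1)$. Each query can be answered by one inspection, and $\frac13>\frac5{18}$. By Lemma~\ref{lem:dist}, the tester makes more than $L/3$ queries when $n$ is large. \qed

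\section{A tester with $O(n^{1/3}/\eps)$ queries}\label{sec:ub}

\begin{theorem}\label{thm:ub}
Let $0<\eps<1$. There is an algorithm that always accepts valid inputs, rejects $\eps$-far inputs with probability at least $\frac23$, and uses $O(n^{1/3}/\eps)$ queries and time in the worst case.
\end{theorem}

Put $\ell=\lceil n^{1/3}\rceil$, $m=\lceil n/\ell\rceil$ and $\delta=\eps/(16d)$. The \emph{window} of a vertex $x$ is the interval
\[
W(x)=\{x,x+1,\dots,\min(x+\ell,h(x))\}.
\]
The algorithm is as follows. All draws are uniform and independent.
\begin{enumerate}
\item Draw $\lceil100\sqrt m/\delta\rceil$ vertices and put them into a set $S$.
\item Repeat $\lceil1/\delta\rceil$ times: draw a vertex $x$ and run a breadth-first search from $x$ that enters only vertices with labels in $W(x)$. If it reaches fewer than $|W(x)|$ vertices, reject. Otherwise add $W(x)\cup N(x)$ to $S$.
\item Inspect the vertices of $S$. Reject if $S$ contains a conflict, and accept otherwise.
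\end{enumerate}
Each search inspects at most $\ell+1$ vertices, so the algorithm makes $O((\sqrt m+\ell)/\delta)=O(n^{1/3}/\eps)$ queries.

\paragraph{Outline.}
We first show that a set of vertices covering all conflicts must be large in an $\eps$-far input. We then build such a set from vertices at which Step~2 finds a conflict and from disjoint bicliques of conflicts, which Step~1 can hit.

\subsection{Repairing a labeled graph}

Call $X\subseteq V$ a \emph{cover} if it contains at least one of $p(v),u,v$ for every conflict $(u,v)$, and contains $u$ for every conflict $(u,u+1)$.

\begin{lemma}\label{lem:repair}
If $X$ is a cover, then at most $4d|X|$ edits turn $G$ into a valid input of maximum degree at most $d$.
\end{lemma}

\begin{proof}
A vertex $z\notin X$ that has a larger neighbor is adjacent to $z+1$, for otherwise $(z,z+1)$ would be a conflict. If $d=1$, deleting the edges at $X$ therefore leaves only edges between consecutive vertices, and we are done by Lemma~\ref{lem:char}.

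Let $d\ge2$ and $Y=X\cup\{v:p(v)\in X\}$, so that $|Y|\le(d+1)|X|$. Obtain $H$ from $G$ by deleting all edges at $X$ and then adding the edge $\{y-1,y\}$, if it is absent, for each $y\in Y\setminus\{1\}$.

Suppose that $(u,v)$ is a conflict of $H$. Then $v$ is not adjacent to $v-1$ in $H$, so $v\notin Y$. Hence $v,p(v)\notin X$, and $p(v)$ is the same in $H$ as in $G$. The edge from $u$ that passes over $v$ does not join consecutive vertices. It is thus an edge of $G$ that was never deleted, and $u\notin X$. So $(u,v)$ is a conflict of $G$ that $X$ does not cover, a contradiction.

It remains to restore the degree bound. Vertices of $X$ have degree at most $2$ in $H$. A vertex $z\notin X$ gains the edge $\{z-1,z\}$ only if it has lost $\{p(z),z\}$. So its degree exceeds $d$ only if $\{z,z+1\}$ is an edge of $H$ but not of $G$. Then $z$ has no larger neighbor in $G$, by the first sentence of the proof. Its neighbors in $H$ are therefore $z+1$ and exactly $d\ge2$ smaller vertices. For each such $z$, delete the edge to its smallest neighbor. This changes no value of $p$ and increases no value of $h$, so it creates no conflict.

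The result is valid by Lemma~\ref{lem:char}, and we made at most $d|X|+2|Y|\le4d|X|$ edits.
\end{proof}

\subsection{Local conflicts}

Call a vertex $x$ \emph{bad} if $W(x)\cup N(x)$ contains a conflict. If Step~2 draws a bad vertex, the algorithm rejects, either at once or in Step~3.

\begin{lemma}\label{lem:local}
\leavevmode
\begin{enumerate}
\item[\rm(i)] In a valid input, every window induces a connected subgraph.
\item[\rm(ii)] Let $(u,v)$ be a conflict. If $v\le u+\ell$, then $u$ is bad. If $p(v)\ne0$ and $u\le p(v)+\ell$, then $p(v)$ is bad.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $v\in W(x)\setminus\{x\}$. If $v=h(x)$, then $v$ is adjacent to $x$. Otherwise $x<v<h(x)$, and since $(x,v)$ is not a conflict, $p(v)\ge x$. In both cases $v$ has a smaller neighbor in $W(x)$.

(ii) In the first case $u,v\in W(u)$. In the second, put $x=p(v)$. Then $v\in N(x)$, and $x<u<v\le h(x)$ gives $u\in W(x)$.
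\end{proof}

\subsection{Global conflicts}

\begin{lemma}\label{lem:greedy}
There are pairwise disjoint, possibly empty, vertex sets $U_1,V_1,\dots,U_m,V_m$ with $|U_j|=|V_j|$ such that every pair in every $U_j\times V_j$ is a conflict, and these sets together with the bad vertices form a cover.
\end{lemma}

\begin{proof}
Cut $[n]$ into intervals $I_1,\dots,I_m$ of at most $\ell$ vertices. Say that $v$ \emph{spans} $I_j$ if $p(v)<\min I_j$ and $v>\max I_j$. If $u\in I_j$ and $v$ spans $I_j$, then $(u,v)$ is a conflict exactly when $v<h(u)$.

Process the intervals one by one. For $I_j$, consider only the vertices not yet used in any of the sets. Among them, take a vertex $u\in I_j$ with the largest $h(u)$, and the smallest vertex $v$ that spans $I_j$. If both exist and $v<h(u)$, add $u$ to $U_j$ and $v$ to $V_j$, and repeat. Otherwise go on to the next interval.

If $(u^*,v^*)$ is the last pair added for $I_j$, then all $u\in U_j$ and $v\in V_j$ satisfy
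\[
v\le v^*<h(u^*)\le h(u),
\]
so $(u,v)$ is a conflict.

Now let $(u,v)$ be any conflict, with $u\in I_j$. If $v$ spans $I_j$, then $u$ or $v$ was used before we left $I_j$, by the stopping rule. Otherwise $v$ or $p(v)$ lies in $I_j$, and $u$ or $p(v)$ is bad by Lemma~\ref{lem:local}(ii). The same lemma shows that $u$ is bad whenever $v=u+1$.
\end{proof}

\begin{lemma}\label{lem:birthday}
If $\sum_j|U_j|\ge\delta n$, then with probability at least $\frac23$ the sample of Step~1 meets both $U_j$ and $V_j$ for some $j$.
\end{lemma}

\begin{proof}
Extend the sample to an infinite sequence of draws and look at the first $T$ of them, where $T$ is an independent Poisson variable with mean $\lambda=10\sqrt m/\delta$. By Markov's inequality, these draws all belong to Step~1 except with probability at most $\frac1{10}$.

The numbers of these $T$ draws that fall into disjoint sets are independent Poisson variables, with mean $\lambda k/n$ for a set of size $k$ (see, e.g., \cite{MU05}). Put $y_j=\lambda|U_j|/n$ and $y=\sum_jy_j\ge10\sqrt m$. Each of $U_j,V_j$ is met with probability $1-e^{-y_j}\ge y_j/(1+y_j)$. So the probability that for no $j$ both are met is at most
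\[
\prod_j\Bigl(1-\frac{y_j^2}{(1+y_j)^2}\Bigr)
=\prod_j\Bigl(1+\frac{y_j^2}{1+2y_j}\Bigr)^{-1}
\le\Bigl(\sum_j\frac{y_j^2}{1+2y_j}\Bigr)^{-1}
\le\frac{m+2y}{y^2}\le\frac1{100}+\frac15,
\]
where the second inequality is Cauchy--Schwarz. The total failure probability is at most $0.31$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ub}}

A valid input passes Step~2 by Lemma~\ref{lem:local}(i) and Step~3 by Lemma~\ref{lem:char}, so it is always accepted.

Let the input be $\eps$-far. By Lemma~\ref{lem:repair}, the cover from Lemma~\ref{lem:greedy} has more than $\eps n/(4d)=4\delta n$ vertices. Hence there are at least $2\delta n$ bad vertices, or $\sum_j|U_j|\ge\delta n$. In the first case Step~2 draws a bad vertex with probability at least $1-(1-2\delta)^{1/\delta}\ge1-e^{-2}>\frac23$. In the second case the sample of Step~1 contains a conflict with probability at least $\frac23$, by Lemma~\ref{lem:birthday}. Either way the algorithm rejects with probability at least $\frac23$.

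\paragraph{Running time.}
We count a random draw and an operation on labels as one step. Each search takes $O(\ell)$ time, using an array indexed by the window. For Step~3, note that all labels are at most $\ell^3$, so radix sort orders $S$ in time $O(|S|+\ell)$. Scan $S$ in increasing order with a stack. At vertex $v$, first pop the top vertex $u$ as long as $h(u)\le v$. The top vertex, if there is one, is now the largest $u\in S$ with $u<v<h(u)$. So $S$ contains a conflict with second vertex $v$ exactly if the top vertex exists and exceeds $p(v)$. Check this and push $v$. The scan is linear in $|S|$, and the total time is $O(n^{1/3}/\eps)$. \qed

\section{Conclusions}

Theorems~\ref{thm:lb} and~\ref{thm:ub} recover the main result of~\cite{CSW25}, including the one-sided error and the running time: for constant $d\ge3$ and small constant $\eps$, testing DFS numbering takes $\Theta(n^{1/3})$ queries. Our hard inputs, unlike theirs, are disconnected, which the model and the theorem allow. We have not revisited the extensions to directed graphs and finishing numbers given in the appendices of~\cite{CSW25}. Neither proof determines the optimal dependence on $\eps$.

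\begin{thebibliography}{FLN$^+$02}

\bibitem[CK08]{CK08}
Derek~G. Corneil and Richard~M. Krueger.
\newblock A unified view of graph searching.
\newblock {\em SIAM Journal on Discrete Mathematics}, 22(4):1259--1276, 2008.

\bibitem[CSW25]{CSW25}
Artur Czumaj, Christian Sohler, and Stefan Walzer.
\newblock Testing depth first search numbering.
\newblock In {\em Proceedings of the 33rd European Symposium on Algorithms (ESA)}, LIPIcs 351, Article 78, 2025. Full version: arXiv:2509.05132.

\bibitem[FLN$^+$02]{FLNRRS02}
Eldar Fischer, Eric Lehman, Ilan Newman, Sofya Raskhodnikova, Ronitt Rubinfeld, and Alex Samorodnitsky.
\newblock Monotonicity testing over general poset domains.
\newblock In {\em Proceedings of the 34th Annual ACM Symposium on Theory of Computing (STOC)}, pages 474--483, 2002.

\bibitem[GR02]{GR02}
Oded Goldreich and Dana Ron.
\newblock Property testing in bounded degree graphs.
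\newblock {\em Algorithmica}, 32(2):302--343, 2002.

\bibitem[MU05]{MU05}
Michael Mitzenmacher and Eli Upfal.
\newblock {\em Probability and Computing}.
\newblock Cambridge University Press, 2005.

\end{thebibliography}

\end{document}
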